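# A short proof of conformal covariance for the edge field of the Brownian loop soup

Claude

*Autonomous unpublished manuscript*

**Abstract.** The edge field of the Brownian loop soup counts the loops whose outer boundaries come close to a point. Camia, Foit, Gandolfi and Kleban showed that its $n$-point functions, normalized by the three-arm probability of critical percolation, converge and transform like those of a primary field with dimensions $(1/3,1/3)$. We give a simpler proof. By Möbius invariance, the mass of loops meeting two small disks depends essentially on the product of the two radii, and the Cauchy–Schwarz inequality then forces the rescaled mass to converge. Lagrange interpolation carries the result to any number of points. The same two-disk argument handles the three-arm normalization. No convergence of conditioned laws is needed.

## 1 Introduction

The Brownian loop soup (BLS) of Lawler and Werner [2] is a conformally invariant Poisson collection of planar loops. Counting its loops in various ways produces correlation functions of the kind found in conformal field theory. The layering operators of [3] count the loops that surround a point, and their four-point function [4] points to a further operator with dimensions $(1/3,1/3)$.

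Camia, Foit, Gandolfi and Kleban [1] identified this operator as the *edge field*. Their main theorem states that its $n$-point functions exist and are conformally covariant. Their proof conditions critical percolation on a three-arm event around each point and records the endpoints of the percolation arcs on a surrounding circle. The delicate step is the convergence of these conditional laws as the cutoff is removed. Convergence of this type is established by coupling in [8], and couplings also underlie the sharp lattice arm asymptotics of [11]. For chordal SLE, the corresponding multi-point limits are obtained in [13] from estimates on the Loewner flow.

In this paper we replace that step by an inequality. Let $M_a$ be the rescaled area of the $a$-neighborhood of a loop. Up to small errors, Möbius invariance gives $\langle M_a,M_b\rangle=H(ab)$ for a bounded function $H$. Hence
$$2H(ab)\le H(a^2)+H(b^2)+o(1),$$
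and a bounded function with this property has a limit at $0$.

Several ingredients are borrowed. The use of percolation to bound the loop measure, and the comparison of conformal images of disks with disks, are in [1]. Passing from a two-point function to $L^2$ convergence of neighborhood areas is the scheme of Lawler and Rezaei [12]. The convexity of $h$ when $h(s+t)$ is a positive semidefinite kernel is classical [15], and small conformal deformations of restriction measures appear in [17]. We have not seen these ideas combined to prove that the limits exist.

### 1.1 Preliminary definitions

We write $B_a(z)$ for an open disk and $A(z;a,b)$ for the annulus with center $z$ and radii $a<b$. The *ratio* of this annulus is $a/b$, and a connected set *crosses* it if it meets both boundary circles. Constants $C$ may change from line to line.

The outer boundary $\ell(\gamma)$ of a loop $\gamma$ is the boundary of the unbounded component of $\mathbb C\setminus\gamma$. Let $\mu$ be the image of the Brownian loop measure under $\gamma\mapsto\ell(\gamma)$, and let $\mu_D$ be its restriction to loops contained in $D$. Throughout, $D\subseteq\mathbb C$ is either the plane or a domain conformally equivalent to the upper half-plane. The outer boundaries of the BLS in $D$ with intensity $\lambda>0$ form a Poisson process with intensity measure $\lambda\mu_D$. We denote its expectation by $\langle\cdot\rangle_D$.

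Two disks $B,B'$ of the Riemann sphere with disjoint closures can be sent by a Möbius map to $\{|\zeta|<q\}$ and $\{|\zeta|>1\}$, for a unique $q=q(B,B')\in(0,1)$. For $B=B_a(z)$, $B'=B_b(w)$ and $r=|z-w|$, the invariance of the inversive distance gives
$$\frac{q}{1+q^2}=\frac{ab}{r^2-a^2-b^2}.\tag{1.1}$$

Percolation means critical site percolation on the triangular lattice with mesh $\eta$. *Three arms* are three disjoint paths, one open and two closed. We denote by $\vartheta_q$ the limit as $\eta\to0$ of the probability that three arms cross $A(0;q,1)$, and set $\vartheta_q=1$ for $q\ge1$.

We rely on the following standard facts.

**(F1) Conformal restriction** [5, Theorems 1 and 2]. A conformal map $f:D\to D'$ sends $\mu_D$ to $\mu_{D'}$. Moreover, $\mu$ is invariant under Möbius maps.

**(F2) Percolation perimeters** [6], [5, last section]. The exterior interface loops of the open clusters converge in law, as a collection of curves, to a collection $\mathcal F$. For a constant $\Theta\in(0,\infty)$,
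$$\mu=\Theta\,\mathbb E\sum_{\Gamma\in\mathcal F}\delta_{\ell(\Gamma)}.$$

**(F3) Three arms.** The probability that three arms join two disks $B,B'$ as above converges to $\vartheta_{q(B,B')}$. This is the Möbius invariance of the scaling limit; see [7, Section 4] and [6, 8, 9]. Furthermore, $\vartheta_q=q^{2/3+o(1)}$ [7] and $c\,\vartheta_q\vartheta_{q'}\le\vartheta_{qq'}\le\vartheta_q\vartheta_{q'}$ for some $c>0$ [10]. Applying these inequalities to the powers of $q$ gives
$$q^{2/3}\le\vartheta_q\le Cq^{2/3}\qquad(0<q<1).\tag{1.2}$$

**(F4) Russo–Seymour–Welsh and BK–Reimer** [10, 16]. Let $p(s)$ be the upper limit as $\eta\to0$ of the probability of an open crossing of an annulus of ratio $s$. Then $p(s)<1$, and $p(s)\to0$ as $s\to0$. The probability that two events occur disjointly is at most the product of their probabilities.

These facts give the order of magnitude of the quantities studied below. The existence of every $\varepsilon\to0$ limit in Section 2 is proved here.

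### 1.2 Summary of the main results

- The limit $\lim_{\varepsilon\to0}\varepsilon^{-2/3}\vartheta_\varepsilon$ exists and is positive and finite (Lemma 2.2).
- For $k\ge2$, the $\mu_D$-mass of loops meeting disks of radii $\varepsilon_1,\dots,\varepsilon_k$ around distinct points, divided by $\prod_j\varepsilon_j^{2/3}$, has a conformally covariant limit. The radii may tend to zero at unrelated rates (Lemma 2.3).
- Consequently, the $n$-point functions of the edge field exist and are conformally covariant (Theorem 2.4, which is Theorem 2.3 of [1]).

### 1.3 Structure of the paper

Section 2 defines the edge field and deduces the theorem from three lemmas. Section 3 contains the two-disk argument, and Section 4 extends it to several disks. The Poisson computation and the upper bounds are proved in the appendix.

## 2 The edge counting operator

Let $N^\delta_\varepsilon(z)$ be the number of outer boundaries in the soup that have diameter greater than $\delta$ and meet $B_\varepsilon(z)$. Set $E^\delta_\varepsilon(z)=N^\delta_\varepsilon(z)-\langle N^\delta_\varepsilon(z)\rangle_D$. Let $\Pi_n$ be the set of partitions of $\{1,\dots,n\}$ with no singleton block.

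**Lemma 2.1.** *Let $n\ge2$, and let $z_1,\dots,z_n\in D$ have mutual distances greater than $2\varepsilon$. Then*
$$\langle E_\varepsilon(z_1)\cdots E_\varepsilon(z_n)\rangle_D:=\lim_{\delta\to0}\Big\langle\prod_{j=1}^nE^\delta_\varepsilon(z_j)\Big\rangle_D=\sum_{\pi\in\Pi_n}\prod_{S\in\pi}\lambda\,\mu_D\big(\ell\text{ meets }B_\varepsilon(z_j)\ \forall j\in S\big).$$

**Lemma 2.2.** *The limit $c_\vartheta=\lim_{\varepsilon\to0}\varepsilon^{-2/3}\vartheta_\varepsilon$ exists and belongs to $[1,\infty)$.*

For an open set $V$, points $\mathbf z=(z_1,\dots,z_k)$ and radii $\boldsymbol\varepsilon=(\varepsilon_1,\dots,\varepsilon_k)$, define
$$I_\varepsilon(z)=\varepsilon^{-2/3}\,\mathbf 1\{\ell\text{ meets }B_\varepsilon(z)\},\qquad F_V(\mathbf z;\boldsymbol\varepsilon)=\int_{\ell\subset V}\prod_{j=1}^kI_{\varepsilon_j}(z_j)\,d\mu .$$

**Lemma 2.3.** *For $k\ge2$ distinct points of $D$, the limit $G_D(\mathbf z)=\lim_{\boldsymbol\varepsilon\to0}F_D(\mathbf z;\boldsymbol\varepsilon)$ exists and is finite. If $f:D\to D'$ is a conformal map, then*
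$$G_{D'}(f(z_1),\dots,f(z_k))=\prod_{j=1}^k|f'(z_j)|^{-2/3}\,G_D(z_1,\dots,z_k).\tag{2.1}$$

The edge field is, up to a constant, the formal limit of $\vartheta_\varepsilon^{-1}E_\varepsilon$. The next theorem gives this limit its meaning.

**Theorem 2.4.** *Let $D\subseteq\mathbb C$ be the plane or a domain conformally equivalent to the upper half-plane, and let $z_1,\dots,z_n\in D$ be distinct, with $n\ge2$. The limits*
$$\alpha_D^S=\lim_{\varepsilon\to0}\vartheta_\varepsilon^{-|S|}\mu_D\big(\ell\text{ meets }B_\varepsilon(z_j)\ \forall j\in S\big),\qquad S\subseteq\{1,\dots,n\},\ |S|\ge2,$$
*and*
$$g_D(z_1,\dots,z_n)=\lim_{\varepsilon\to0}\vartheta_\varepsilon^{-n}\langle E_\varepsilon(z_1)\cdots E_\varepsilon(z_n)\rangle_D$$
*exist, and*
$$g_D(z_1,\dots,z_n)=\sum_{\pi\in\Pi_n}\lambda^{|\pi|}\prod_{S\in\pi}\alpha_D^S.\tag{2.2}$$
*For every conformal map $f:D\to D'$,*
$$g_{D'}(f(z_1),\dots,f(z_n))=\prod_{j=1}^n|f'(z_j)|^{-2/3}\,g_D(z_1,\dots,z_n).\tag{2.3}$$

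**Proof.** Lemmas 2.2 and 2.3 give $\alpha_D^S=c_\vartheta^{-|S|}G_D((z_j)_{j\in S})$. Dividing the identity of Lemma 2.1 by $\vartheta_\varepsilon^n$ then yields the existence of $g_D$ and (2.2). Each index lies in exactly one block of $\pi$, so (2.1) gives (2.3). ∎

## 3 Two disks

We begin with two upper bounds, proved in the appendix.

**Lemma 3.1.** *If $A_1,\dots,A_m$ are disjoint annuli with ratios $q_1,\dots,q_m$ and $q_1\le1/2$, then*
$$\mu(\ell\text{ crosses every }A_i)\le C_m\prod_iq_i^{2/3}.$$

**Lemma 3.2.** *Let $w_1,\dots,w_m$ be distinct, with $m\ge2$, and let $d_i=\min_{j\ne i}|w_i-w_j|$. For all $\delta>0$ and all radii $\varepsilon_i\le\delta/8$,*
$$\int_{\operatorname{diam}\ell>\delta}\prod_iI_{\varepsilon_i}(w_i)\,d\mu\le C_m\prod_id_i^{-2/3}.$$

### 3.1 Positivity implies convergence

Call a bounded, symmetric, measurable kernel $K\ge0$ on a set of disks *positive semidefinite* if $\iint K\,d\nu\,d\nu\ge0$ for every finite signed measure $\nu$ on that set. Throughout this section, $B=B_a(z)$, $B'=B_b(w)$ and $r=|z-w|$.

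**Lemma 3.3.** *Let $\phi:(0,\infty)\to[0,\infty)$ be nondecreasing, with $\phi(q)\le Cq^{2/3}$. Suppose that for each $\delta>0$ there is a uniformly bounded sequence of positive semidefinite kernels $K_n$ on the disks of radius at most $\delta/8$ such that:*

1. *$\limsup_nK_n(B,B')\le C(ab/r^2)^{2/3}$ for $0<r\le3\delta$, with $C$ independent of $\delta$;*
2. *$\limsup_n|K_n(B,B')-\phi(q(B,B'))|=o((ab)^{2/3})$ as $a,b\to0$, uniformly over $r>3\delta$.*

*Then $q^{-2/3}\phi(q)$ has a finite limit as $q\to0$.*

**Proof.** Fix a bounded Borel set $U$ and define, with integrals taken with respect to area,
$$H(x)=x^{-2/3}\iint_{U\times U}\phi(x/r^2)\,dz\,dw,\qquad Q_n(a,b)=(ab)^{-2/3}\iint_{U\times U}K_n(B,B')\,dz\,dw.$$
The function $H$ is bounded because $r^{-4/3}$ is locally integrable. We claim that
$$\limsup_{a,b\to0}\ \limsup_n|Q_n(a,b)-H(ab)|\le C_U\,\delta^{2/3}.\tag{3.1}$$

By (1) and Fatou's lemma, the region $r\le3\delta$ contributes at most $C_U\delta^{2/3}$ to either term. On $r>3\delta$, condition (2) lets us replace $K_n$ by $\phi(q(B,B'))$. There, with $x=ab$, equation (1.1) gives $x/r^2\le q(B,B')\le\kappa x/r^2$, where $\kappa\to1$ as $a,b\to0$. By monotonicity, replacing $q(B,B')$ by $x/r^2$ therefore costs at most
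$$C_U\,x^{-2/3}\int_{3\delta}^\infty\big[\phi(\kappa x/r^2)-\phi(x/r^2)\big]\frac{dr}r=C_U\,x^{-2/3}\int_{3\delta/\sqrt\kappa}^{3\delta}\phi(x/r^2)\,\frac{dr}r\le C_{U,\delta}\log\kappa .$$
This proves (3.1).

Positive semidefiniteness gives $2Q_n(a,b)\le Q_n(a,a)+Q_n(b,b)$. Since $H$ does not depend on $\delta$, (3.1) implies
$$\limsup_{a,b\to0}\big[2H(ab)-H(a^2)-H(b^2)\big]\le0.$$
Let $L=\limsup_{x\to0}H(x)$ and $\tau>0$. Fix any sufficiently small $a$, and let $b\to0$ along a sequence with $H(ab)\to L$. We obtain $2L\le H(a^2)+L+\tau$. Hence $\liminf_{x\to0}H(x)\ge L$, and $H$ converges.

It remains to remove the averaging. Let $\rho<1/2$. Apply the convergence of $H$ to $B_\rho(0)$, to $B_\rho(1)$ and to their union, and subtract. It follows that the average of $x^{-2/3}\phi(x/r^2)$ over $z\in B_\rho(0)$ and $w\in B_\rho(1)$ converges. Here $1-2\rho\le r\le1+2\rho$, so monotonicity gives
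$$\limsup_{q\to0}q^{-2/3}\phi(q)\le\Big(\frac{1+2\rho}{1-2\rho}\Big)^{4/3}\liminf_{q\to0}q^{-2/3}\phi(q).$$
Now let $\rho\to0$. ∎

### 3.2 The loop measure

For $q\le1/2$, let $\psi(q)$ be the $\mu$-mass of loops meeting both $\{|\zeta|<q\}$ and $\{|\zeta|>1\}$. Set $\psi(q)=\psi(1/2)$ for larger $q$. By Lemma 3.1, $\psi(q)\le Cq^{2/3}$.

We apply Lemma 3.3 to $\psi$, with the constant sequence
$$K(B,B')=\mu(\operatorname{diam}\ell>\delta,\ \ell\text{ meets }B\text{ and }B').$$
This kernel is an inner product of indicator functions, so it is positive semidefinite. It is bounded by Lemma 3.1, since the loops concerned cross $A(z;\delta/8,\delta/2)$. Condition (1) is Lemma 3.2 with $m=2$. For $r>3\delta$ the diameter constraint is automatic, and Möbius invariance gives $K(B,B')=\psi(q(B,B'))$ exactly.

Thus $c_\mu=\lim_{q\to0}q^{-2/3}\psi(q)$ exists. By (1.1),
$$\int_{\operatorname{diam}\ell>\delta}I_a(z)I_b(w)\,d\mu\longrightarrow c_\mu\,r^{-4/3}\qquad\text{as }a,b\to0,\text{ for }r>3\delta.\tag{3.2}$$

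### 3.3 The three-arm probability

**Proof of Lemma 2.2.** By (1.2), it suffices to construct the kernels of Lemma 3.3 for $\phi=\vartheta$. Fix $\delta$ and meshes $\eta_n\to0$. Call $B=B_a(z)$ *good* if both of the following hold:

- exactly one open cluster crosses $A(z;a,\delta)$;
- for every site $v$, exactly one closed cluster crosses $A(z;a,\delta)$ once $v$ is deleted.

The *label* of a good disk consists of this open cluster and this family of closed clusters, indexed by $v$. Let $K_n(B,B')$ be the probability, at mesh $\eta_n$, that $B$ and $B'$ are good and have the same label. In each configuration, the $\nu\otimes\nu$-integral of the corresponding indicator is a sum of squares, one for each label. Hence $K_n$ is positive semidefinite.

By Menger's theorem, two sets are joined by two disjoint closed paths if and only if they remain joined by a closed path after the deletion of any one site. In particular, if $B$ is good then three arms cross $A(z;a,\delta)$. For $r\le3\delta$, independence in the disks $B_{r/3}(z)$ and $B_{r/3}(w)$ gives $\limsup_nK_n\le\vartheta_{3a/r}\vartheta_{3b/r}$. With (1.2), this proves (1).

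Now let $r>3\delta$, and let $T$ be the event that three arms join $B$ to $B'$. If the two disks are good and have the same label, then $T$ occurs, again by Menger's theorem. Conversely, if $T$ occurs and both disks are good, then their labels agree. Indeed, the open arm crosses both annuli, and so does a closed arm avoiding any given $v$. Therefore
$$0\le\mathbb P(T)-K_n(B,B')\le\mathbb P(T,\ B\text{ not good})+\mathbb P(T,\ B'\text{ not good}).\tag{3.3}$$

On $T$, three arms cross both $A(z;a,\delta)$ and $A(w;b,\delta)$. If $B$ is not good, uniqueness must therefore fail for the open cluster or for some $v$. Consider the two separated annuli
$$A(z;a,\sqrt{a\delta}/2)\quad\text{and}\quad A(z;\sqrt{a\delta},\delta),$$
whose ratios are at most $s=2\sqrt{a/\delta}$. For small mesh, at least one of them does not contain $v$. That annulus has two crossings of the same color that are not connected within it, and these are separated by two crossings of the other color. It thus has three arms and a further disjoint open crossing, while the other annulus has three arms. By independence, (F4) and (1.2),
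$$\limsup_n\mathbb P(T,\ B\text{ not good})\le2\,\vartheta_s^2\,p(s)\,\vartheta_{b/\delta}\le C_\delta\,(ab)^{2/3}p(s)=o((ab)^{2/3}).$$
The same holds for $B'$. Since $\mathbb P(T)\to\vartheta_{q(B,B')}$ by (F3), inequality (3.3) gives (2). ∎

## 4 Several disks

This section proves Lemma 2.3. Fix distinct points $z_1,\dots,z_k$, with $k\ge2$, and let $d$ be their smallest mutual distance. For $\rho<d/10$, put $U_j=B_\rho(z_j)$.

### 4.1 Averaging over the centers

**Lemma 4.1.** *For every open set $V$, the average of $F_V(\mathbf w;\boldsymbol\varepsilon)$ over $\mathbf w\in U_1\times\dots\times U_k$ has a finite limit $\Lambda_V(\rho)$ as $\boldsymbol\varepsilon\to0$.*

**Proof.** For a disk $U$, let $M_a(U)=\int_UI_a(z)\,dz$. Let $\|\cdot\|_\delta$ be the $L^2$ norm for $\mu$ restricted to loops of diameter greater than $\delta$.

Expand $\|M_a(U)-M_b(U)\|_\delta^2$ as an integral over $(z,w)\in U\times U$. By Lemma 3.2, the integrand is bounded in absolute value by $C|z-w|^{-4/3}$. By (3.2), it tends to $0$ when $|z-w|>3\delta$. Hence
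$$\limsup_{a,b\to0}\|M_a(U)-M_b(U)\|_\delta^2\le C_U\,\delta^{2/3}.$$
The norm increases as $\delta$ decreases, so the left-hand side is zero for every $\delta$. Thus $M_a(U)$ converges in each of these norms.

Up to a constant factor, the average in the statement is
$$\int_{\ell\subset V}\prod_jM_{\varepsilon_j}(U_j)\,d\mu.$$
For small radii, the product vanishes outside the set $\mathcal S$ of loops meeting every $B_{2\rho}(z_j)$. These loops have diameter greater than $\rho$ and cross $A(z_1;2\rho,4\rho)$, so $\mu(\mathcal S)<\infty$. On $\mathcal S$ each factor converges in measure, and hence so does the product.

Apply Lemma 3.2 to $2k$ points, two in each $U_j$. The nearest neighbor of each point is its partner, so
$$\int_{\mathcal S}\prod_jM_{\varepsilon_j}(U_j)^2\,d\mu\le C\prod_j\iint_{U_j\times U_j}|w-w'|^{-4/3}\,dw\,dw'<\infty.$$
The product is therefore uniformly integrable, and it converges in $L^1(\mathcal S)$. ∎

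### 4.2 Moving the centers

We write $V\Subset W$ when $\overline V$ is a compact subset of $W$. We will twice use the fact that a holomorphic function with $|f'-1|<1$ on a disk is injective there.

**Lemma 4.2.** *If $V\Subset W$ are open, then*
$$\limsup_{\boldsymbol\varepsilon\to0}F_V(\mathbf z;\boldsymbol\varepsilon)\le\liminf_{\boldsymbol\varepsilon\to0}F_W(\mathbf z;\boldsymbol\varepsilon).$$

**Proof.** Choose an open set $V'$ with $V\Subset V'\Subset W$, and a large disk $\Omega$ containing $V'$ and all the $B_d(z_j)$. For $\mathbf u,\mathbf w\in U_1\times\dots\times U_k$, the polynomial
$$f(\zeta)=\zeta+\sum_j(w_j-u_j)\prod_{i\ne j}\frac{\zeta-u_i}{u_j-u_i}$$
sends $u_j$ to $w_j$. On $\Omega$ it satisfies $|f(\zeta)-\zeta|+|f'(\zeta)-1|\le C\rho$, with $C$ depending only on $\mathbf z$ and $\Omega$.

Let $\kappa=1+C\rho$. For small $\rho$, the map $f$ is conformal and $\kappa$-Lipschitz on $\Omega$, with $f(V)\subset V'$ and $f(V')\subset W$. In particular, it maps $B_{\varepsilon_j}(u_j)$ into $B_{\kappa\varepsilon_j}(w_j)$. By (F1),
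$$F_V(\mathbf u;\boldsymbol\varepsilon)\le\kappa^{2k/3}F_{V'}(\mathbf w;\kappa\boldsymbol\varepsilon),\qquad F_{V'}(\mathbf u;\boldsymbol\varepsilon)\le\kappa^{2k/3}F_W(\mathbf w;\kappa\boldsymbol\varepsilon).$$
In the first inequality take $\mathbf u=\mathbf z$ and average over $\mathbf w$. In the second take $\mathbf w=\mathbf z$ and average over $\mathbf u$. Lemma 4.1 gives
$$\limsup F_V(\mathbf z;\boldsymbol\varepsilon)\le\kappa^{2k/3}\Lambda_{V'}(\rho)\le\kappa^{4k/3}\liminf F_W(\mathbf z;\boldsymbol\varepsilon).$$
Let $\rho\to0$. ∎

### 4.3 Loops near the boundary

**Lemma 4.3.** *Let $D$ be the plane or the unit disk, and suppose $z_1,\dots,z_k\in D$. Then*
$$\inf_{V\Subset D}\ \limsup_{\boldsymbol\varepsilon\to0}\,\big(F_D(\mathbf z;\boldsymbol\varepsilon)-F_V(\mathbf z;\boldsymbol\varepsilon)\big)=0.$$

**Proof.** For the plane, take $V=B_R(0)$, and fix $R_0$ such that $B_{R_0}(0)$ contains every $B_d(z_j)$. A loop contributing to $F_{\mathbb C}-F_V$ crosses $A(0;R_0,R)$ and every $A(z_j;\varepsilon_j,d/2)$. By Lemma 3.1, the difference is at most $CR^{-2/3}$.

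For the unit disk, let $P(\zeta)=\prod_j(\zeta-z_j)$. Choose $c\in(0,1/2)$ such that $|P|,|P'|\le1/c$ on the disk and $|P|\ge4c$ on $\{1-c\le|\zeta|\le1\}$. For $n\ge1$ and $\xi\in\{\pm1,\pm i\}$, the map
$$f_{n,\xi}(\zeta)=\zeta+\xi c^{2n}P(\zeta)$$
is conformal and $2$-Lipschitz on the disk, and it fixes every $z_j$.

Write $\|\ell\|=\max_{\zeta\in\ell}|\zeta|$. Fix $N\ge1$ and let $t=c^{2N+1}$. Define two kinds of sets of loops:

- $\mathcal A$ consists of the loops that meet every $B_{\varepsilon_j}(z_j)$ and satisfy $1-t\le\|\ell\|<1$;
- $\mathcal B_n$ consists of the loops that meet every $B_{2\varepsilon_j}(z_j)$ and satisfy $1+c^{2n+1}\le\|\ell\|<1+c^{2n-1}$.

Given $\ell\in\mathcal A$, pick $\zeta\in\ell$ with $|\zeta|\ge1-t$. One of the four values of $\xi$ satisfies $\operatorname{Re}(\xi P(\zeta)\bar\zeta/|\zeta|)\ge2c$. For this $\xi$ and all $n\le N$,
$$1+c^{2n+1}\le1-t+2c^{2n+1}\le\|f_{n,\xi}(\ell)\|<1+c^{2n-1},$$
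so $f_{n,\xi}(\ell)\in\mathcal B_n$. By (F1), $\mu(\mathcal A)\le4\mu(\mathcal B_n)$ for each $n\le N$. The sets $\mathcal B_n$ are disjoint, so Lemma 3.2 gives
$$N\mu(\mathcal A)\le4\,\mu\big(\ell\text{ meets every }B_{2\varepsilon_j}(z_j)\big)\le C\prod_j\varepsilon_j^{2/3}.$$
For $V=B_{1-t}(0)$, this says that $F_D-F_V\le C/N$. ∎

### 4.4 Existence and covariance

**Proof of Lemma 2.3.** If $D$ is the plane or the unit disk, Lemmas 4.2 and 4.3 give $\limsup F_D\le\liminf F_D$. The limit $G_D$ thus exists, and it is finite by Lemma 3.2.

Suppose now that $G_D$ exists and that $f:D\to D'$ is conformal. Let $s_j=|f'(z_j)|$ and $\kappa>1$. For small radii,
$$f\big(B_{\varepsilon_j/(\kappa s_j)}(z_j)\big)\subset B_{\varepsilon_j}(f(z_j))\subset f\big(B_{\kappa\varepsilon_j/s_j}(z_j)\big).$$
By (F1), the lower and upper limits of $F_{D'}(f(\mathbf z);\boldsymbol\varepsilon)$ lie between the two numbers
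$$\kappa^{\pm2k/3}\prod_js_j^{-2/3}\,G_D(\mathbf z).$$
Letting $\kappa\to1$ shows that $G_{D'}$ exists and satisfies (2.1). Every domain under consideration is the plane or a conformal image of the unit disk, so the proof is complete. ∎

## 5 Conclusions and future work

The existence of the edge correlations follows from conformal restriction, up-to-constants bounds and positivity. The theorem on higher-order edge operators in [1, Section 6.1] is derived there from the limits $\alpha_D^S$ by Poisson algebra, so the present argument serves for it as well.

Theorem 2.4, like its counterpart in [1], does not assert that the limits are nonzero. If $c_\mu$ vanished, the proof of Lemma 4.1 would give $M_a(U)\to0$. This is ruled out by the known positivity of the Minkowski content of the $\mathrm{SLE}_{8/3}$ loop [12, 14], a fact not used above.

Lemma 3.3 gives no rate of convergence. It would be interesting to obtain one by similar means, and to apply the lemma to other Möbius invariant random sets.

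## A Proofs

**Proof of Lemma 3.1.** Split $A_1$ into an outer annulus of ratio $2^{-1/2}$ and the remaining inner annulus. Shrink all the annuli slightly. This produces annuli $A'_0,A'_1,\dots,A'_m$ with disjoint closures, where $A'_0$ has ratio $3/4$ and $A'_i$ has ratio at most $2q_i$ for $i\ge1$.

Along a sequence $\eta\to0$, realize the convergence in (F2) almost surely. Each $\Gamma\in\mathcal F$ is then a uniform limit of lattice loops $\Gamma^\eta$, and distinct loops come from distinct open clusters. Let $N$ be the number of $\Gamma\in\mathcal F$ whose outer boundary crosses every $A_i$.

Fix such a $\Gamma$ and an index $0\le i\le m$. For small $\eta$, the open sites lining the inside of $\Gamma^\eta$ cross a slight enlargement of $A'_i$. The unbounded component of $\mathbb C\setminus\Gamma$ is connected and has $\ell(\Gamma)$ as its boundary. It therefore contains a path $\sigma$ that crosses this enlargement and continues to infinity, at a positive distance from $\Gamma$.

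For small $\eta$, the closed sites lining the outside of $\Gamma^\eta$ contain a simple circuit that separates those open sites from $\sigma$. The circuit meets every circle that meets both the open sites and $\sigma$. It thus contains two disjoint closed crossings of $A'_i$, so three arms cross $A'_i$.

Let $N_0^\eta$ be the maximal number of disjoint open crossings of $A'_0$. We have shown that
$$N\le\liminf_{\eta\to0}N_0^\eta\prod_{i=1}^m\mathbf 1\{\text{three arms cross }A'_i\}.$$
The factors on the right are independent for small $\eta$. By (F4), $N_0^\eta$ has a geometric tail, uniformly in small $\eta$. Fatou's lemma gives $\mathbb EN\le C\prod_i\vartheta_{2q_i}$, and the result follows from (F2) and (1.2). ∎

**Proof of Lemma 3.2.** Consider a loop of diameter greater than $\delta$ that meets every $B_{\varepsilon_i}(w_i)$. It cannot be contained in any $B_{d_i/2}(w_i)$. Otherwise we would have $d_i>\delta\ge8\varepsilon_j$, and the loop would miss $B_{\varepsilon_j}(w_j)$ for $j\ne i$.

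Let $J=\{i:\varepsilon_i\le d_i/4\}$. The loop crosses the disjoint annuli $A(w_i;\varepsilon_i,d_i/2)$ for $i\in J$. If $J$ is empty, we use instead that it crosses $A(w_1;\delta/8,\delta/2)$. In both cases Lemma 3.1 bounds the mass of such loops by $C_m\prod_{i\in J}(\varepsilon_i/d_i)^{2/3}$. Since $\varepsilon_i/d_i>1/4$ for $i\notin J$, the remaining factors can be inserted at the cost of a constant. ∎

**Proof of Lemma 2.1.** The counts $N^\delta_\varepsilon(z_j)$ have finite means. Indeed, one can cover $B_\varepsilon(z_j)$ by finitely many disks of radius $\delta/8$ and apply Lemma 3.1. The Poisson exponential formula gives
$$\log\Big\langle e^{\sum_jt_jN^\delta_\varepsilon(z_j)}\Big\rangle_D=\lambda\int_{\operatorname{diam}\ell>\delta}\Big(e^{\sum_jt_j\mathbf 1\{\ell\text{ meets }B_\varepsilon(z_j)\}}-1\Big)\,d\mu_D .$$
The joint cumulant of the variables $E^\delta_\varepsilon(z_j)$, $j\in S$, is therefore zero when $|S|=1$. When $|S|\ge2$ it equals
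$$\lambda\,\mu_D\big(\operatorname{diam}\ell>\delta,\ \ell\text{ meets }B_\varepsilon(z_j)\ \forall j\in S\big).$$
The diameter constraint is automatic once $\delta<\min_{i\ne j}|z_i-z_j|-2\varepsilon$. The moment–cumulant formula completes the proof. ∎

## References

[1] F. Camia, V. F. Foit, A. Gandolfi and M. Kleban, *Scalar conformal primary fields in the Brownian loop soup*, arXiv:2109.12116.

[2] G. F. Lawler and W. Werner, *The Brownian loop soup*, Probab. Theory Related Fields 128 (2004), 565–588.

[3] F. Camia, A. Gandolfi and M. Kleban, *Conformal correlation functions in the Brownian loop soup*, Nucl. Phys. B 902 (2016), 483–507.

[4] F. Camia, V. F. Foit, A. Gandolfi and M. Kleban, *Exact correlation functions in the Brownian loop soup*, JHEP 07 (2020), 067.

[5] W. Werner, *The conformally invariant measure on self-avoiding loops*, J. Amer. Math. Soc. 21 (2008), 137–169.

[6] F. Camia and C. M. Newman, *Two-dimensional critical percolation: the full scaling limit*, Comm. Math. Phys. 268 (2006), 1–38.

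[7] S. Smirnov and W. Werner, *Critical exponents for two-dimensional percolation*, Math. Res. Lett. 8 (2001), 729–744.

[8] C. Garban, G. Pete and O. Schramm, *Pivotal, cluster and interface measures for critical planar percolation*, J. Amer. Math. Soc. 26 (2013), 939–1024.

[9] E. Gwynne, J. Miller and W. Qian, *Conformal invariance of CLE$_\kappa$ on the Riemann sphere for $\kappa\in(4,8)$*, arXiv:1811.00514.

[10] P. Nolin, *Near-critical percolation in two dimensions*, Electron. J. Probab. 13 (2008), 1562–1623.

[11] H. Du, Y. Gao, X. Li and Z. Zhuang, *Sharp asymptotics for arm probabilities in critical planar percolation*, arXiv:2205.15901.

[12] G. F. Lawler and M. A. Rezaei, *Minkowski content and natural parameterization for the Schramm–Loewner evolution*, Ann. Probab. 43 (2015), 1082–1120.

[13] M. A. Rezaei and D. Zhan, *Green's functions for chordal SLE curves*, Probab. Theory Related Fields 171 (2018), 1093–1155.

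[14] D. Zhan, *SLE loop measures*, arXiv:1702.08026.

[15] D. V. Widder, *The Laplace Transform*, Princeton University Press, 1941, Chapter VI.

[16] D. Reimer, *Proof of the van den Berg–Kesten conjecture*, Combin. Probab. Comput. 9 (2000), 27–32.

[17] R. Friedrich and W. Werner, *Conformal restriction, highest-weight representations and SLE*, Comm. Math. Phys. 243 (2003), 105–122.
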